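\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{An elementary proof of log-concavity for valuated matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giansiracusa, Rinc\'on, Schleis, and Ulirsch extended the Mason--Welsh inequalities to valuated matroids and polymatroids by combining a generic extension with the theory of Lorentzian polynomials. We give a short proof that starts from the exchange axiom and quotes no other result. A single exchange step shows that a certain quadratic form is a sum of squares, and an addition lemma, adapted from Anari, Liu, Oveis Gharan, and Vinzant, leads from there to the theorem. The same argument gives log-concavity for valuated bimatroids, as well as a refined form of ultra log-concavity for valuated matroids.
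\end{abstract}

\maketitle

\section*{Introduction}

Valuated matroids, which go back to Dress and Wenzel \cite{DW}, record the combinatorics of the valuations of the maximal minors of a matrix over a non-Archimedean field. The subject of this article is an inequality between their weighted counts of independent sets.

Throughout, $E$ is a finite set and $\Rbar=\R\sqcup\{\infty\}$. We fix a real number $0<q\leq 1$ and put $q^\infty=0$. A \textbf{valuated matroid} $\sfM$ of rank $r$ on $E$ is a function $\nu\colon\binom{E}{r}\to\Rbar$ with at least one finite value, such that for all $S,T\in\binom{E}{r}$ and $i\in S-T$ some $h\in T-S$ satisfies
\begin{equation}\label{eq_matroid}
\nu(S)+\nu(T)\ \geq\ \nu(S-i+h)+\nu(T-h+i)\ .
\end{equation}
The sets on which $\nu$ is finite are the bases of the \textbf{underlying matroid}.

\subsection*{The Mason--Welsh inequality for valuated matroids}
Following Murota \cite{Mur97}, let $\widetilde{\nu}(S)$ be the minimum of $\nu(B)$ over all $B\in\binom{E}{r}$ containing $S$. The following is \cite[Theorem A]{GRSU}.

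\begin{maintheorem}\label{thm_A}
For a valuated matroid $\sfM$ of rank $r$ on $E$, the numbers $I_k(\sfM):=\sum_{S\in\binom{E}{k}}q^{\widetilde{\nu}(S)}$ satisfy
\[
I_k(\sfM)^2\ \geq\ \frac{k+1}{k}\cdot I_{k+1}(\sfM)\cdot I_{k-1}(\sfM)\qquad\text{for all }1\leq k<r\ .
\]
\end{maintheorem}

For ordinary matroids, log-concavity was established in \cite{AHK}, the factor $\frac{k+1}{k}$ in \cite{HSW}, and ultra log-concavity in \cite{ALOV, BH}.

We know of two earlier proofs in the valuated case. The original one, by Giansiracusa, Rinc\'on, Schleis, and Ulirsch \cite{GRSU}, constructs a generic extension of $\sfM$, using two theorems of Murota and multisymmetric lifts. It then applies the theorem of Br\"and\'en and Huh that $M$-convex functions have Lorentzian generating polynomials \cite[Theorem 3.14]{BH}. The second, by Ardila-Mantilla, Cristancho, Denham, Eur, Huh, and Wang \cite{ACDEHW}, proves a matrix inequality by induction over ultrametric trees and feeds it into the characterization of Lorentzian polynomials \cite[Theorem 2.25]{BH}. Both also need the Lorentzian property to survive non-negative changes of variables \cite[Theorem 2.10]{BH}.

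Our proof uses none of these results. We regard the weights $q^{\widetilde{\nu}(S)}$ as the values of a linear functional $\br{\,\cdot\,}$ on the monomials in variables $t_i$, $i\in E$, and ask which polynomials $f$ satisfy
\[
\br{f}\br{fx^2}\ \leq\ \br{fx}^2\qquad\text{for all $x$ of degree at most one.}
\]
When $f$ is a monomial, the difference of the two sides is an explicit sum of squares (Proposition~\ref{prop_squares}). A few lines of algebra extend the inequality to all products of affine forms with non-negative coefficients (Proposition~\ref{prop_products}). Theorem~\ref{thm_A} is the case $x=\sum_i t_i$ and $f=x^{k-1}$. The whole argument takes about two pages.

The individual steps have precedents. Lemma~\ref{lem_exchange} is a form of the local exchange condition for gross substitutes \cite{RGP}, and the ultrametric to which it leads is central to \cite{ACDEHW}. Writing an ultrametric matrix as a sum of matrices of rank one is a classical device, see \cite{NV}; for ordinary matroids it is the computation with parallel classes in \cite[Lemma 4.2]{ALOV}. Above all, Section~\ref{sec_good} is an inhomogeneous version of the argument of Anari, Liu, Oveis Gharan, and Vinzant in \cite[Lemmas 3.3 and 3.4]{ALOV}. Our contribution is to run these steps directly on the weights. The constant polynomial $1$ then does the work of the generic element of \cite{GRSU}, so that no extension has to be constructed. Nor is there any need for homogenization, $M$-convexity of supports, eigenvalues, or trees.

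\subsection*{Valuated polymatroids}
Multisets cause no extra work. Let $e_i$ be the standard basis vectors of $\Z^E$, order $\Z^E$ coordinatewise, and let $\Delta_E^k$ consist of all $\alpha\in\Z_{\geq0}^E$ with coordinate sum $|\alpha|=k$. A \textbf{valuated polymatroid} $\sfP$ of rank $r$, or \textbf{$M$-convex function} \cite{Mur96}, is a function $\nu\colon\Delta_E^r\to\Rbar$ with at least one finite value, such that whenever $\beta,\gamma\in\Delta_E^r$ and $\beta_i>\gamma_i$, there is $h\in E$ with $\gamma_h>\beta_h$ and
\begin{equation}\label{eq_exchange}
\nu(\beta)+\nu(\gamma)\ \geq\ \nu(\beta-e_i+e_h)+\nu(\gamma-e_h+e_i)\ .
\end{equation}
For $\alpha\in\Z_{\geq 0}^E$ put $\alpha!=\prod_i\alpha_i!$ and $\widetilde{\nu}(\alpha)=\min\{\nu(\beta)\mid\beta\in\Delta_E^r,\ \beta\geq\alpha\}$, where $\min\emptyset=\infty$. The next statement is \cite[Theorem B]{GRSU}.

\begin{maintheorem}\label{thm_B}
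For a valuated polymatroid $\sfP$ of rank $r$ on $E$, the numbers $I_k(\sfP):=\sum_{\alpha\in\Delta_E^k}q^{\widetilde{\nu}(\alpha)}/\alpha!$ satisfy
\[
I_k(\sfP)^2\ \geq\ \frac{k+1}{k}\cdot I_{k+1}(\sfP)\cdot I_{k-1}(\sfP)\qquad\text{for all }1\leq k<r\ .
\]
\end{maintheorem}

We view a valuated matroid as a valuated polymatroid by identifying sets with their indicator vectors and giving all other vectors the value $\infty$. This does not change the numbers $I_k$, so Theorem~\ref{thm_B} contains Theorem~\ref{thm_A}.

\subsection*{Valuated bimatroids}
Let $F$ be a finite set disjoint from $E$. A \textbf{valuated bimatroid} $\sfA$ with rows $E$ and columns $F$ \cite{Mur95} assigns a value $\mu(I,J)\in\Rbar$ to each pair of subsets $I\subseteq E$ and $J\subseteq F$ of equal size. One requires that $\mu(\emptyset,\emptyset)=0$ and that $S\mapsto\mu(E-S,S\cap F)$ is a valuated matroid $\widehat{\sfA}$ of rank $|E|$ on $E\sqcup F$. Proposition~\ref{prop_products} also yields \cite[Theorem C]{GRSU}, whose non-valuated case is due to R\"ohrle and Ulirsch \cite{RU}.

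\begin{maintheorem}\label{thm_C}
For a valuated bimatroid $\sfA$, put $R_k:=\sum_{|I|=|J|=k}q^{\mu(I,J)}$. If $N\geq\min\{|E|,|F|\}$, then
\[
\frac{R_k^2}{\binom{N}{k}^2}\ \geq\ \frac{R_{k+1}}{\binom{N}{k+1}}\cdot\frac{R_{k-1}}{\binom{N}{k-1}}\qquad\text{for all }1\leq k<N\ .
\]
\end{maintheorem}

\subsection*{Ultra log-concavity}
Applying the Cauchy--Schwarz inequality to our sum of squares improves the constant in Theorem~\ref{thm_A}.

\begin{maintheorem}\label{thm_D}
Let $\sfM$ be a valuated matroid of rank $r$ on $N$ elements, and let $1\leq k<r$. Let $p$ be the largest number of parallel classes in a contraction of the underlying matroid by an independent set of size $k-1$. Then $2\leq p\leq N-k+1$ and
\[
I_k(\sfM)^2\ \geq\ \frac{k+1}{k}\cdot\frac{p}{p-1}\cdot I_{k+1}(\sfM)\cdot I_{k-1}(\sfM)\ .
\]
In particular, the sequence $I_k(\sfM)/\binom{N}{k}$ is log-concave.
\end{maintheorem}

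The last assertion was asked for in \cite[Question 4.1]{GRSU} and first proved in \cite[Theorem 1.4]{ACDEHW}. That theorem covers all $M^\natural$-concave set functions, a generality we do not pursue. For ordinary matroids the refinement by $p$ is due to Chan and Pak \cite[Theorem 1.4]{CP}; we have not seen it stated for valuated matroids.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Local exchange and sums of squares for $M$-convex functions}\label{sec_local}

In this section we fix an $M$-convex function $\nu\colon\Delta_E^r\to\Rbar$ and define
\[
w(\alpha):=q^{\widetilde{\nu}(\alpha)}\qquad\text{for }\alpha\in\Z_{\geq0}^E\ .
\]
Since $q\leq1$, we have $w(\alpha)\geq q^{\nu(\beta)}$ for every $\beta\geq\alpha$ in $\Delta_E^r$, with equality for some $\beta$ if $w(\alpha)>0$. It is clear from the definition that
\begin{equation}\label{W1}\tag{W1}
w(\alpha)=0\ \text{ and }\ \alpha'\geq\alpha\quad\Longrightarrow\quad w(\alpha')=0\ .
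\end{equation}
The exchange axiom enters only through the following lemma, in which indices may coincide.

\begin{lemma}\label{lem_exchange}
Let $\alpha\in\Z_{\geq0}^E$ and $i,j\in E$, and let $u$ be zero or a standard basis vector. Then
\[
w(\alpha+e_i+e_j)\,w(\alpha+u)\ \leq\ \max\big\{w(\alpha+e_j)\,w(\alpha+e_i+u),\ \ w(\alpha+e_j+u)\,w(\alpha+e_i)\big\}\ .
\]
\end{lemma}

\begin{proof}
We may assume that the left side is positive, and that $u\neq e_i$, since for $u=e_i$ it equals the second term on the right. Write the left side as $q^{\nu(\beta)+\nu(\gamma)}$ with $\beta\geq\alpha+e_i+e_j$ and $\gamma\geq\alpha+u$. If $\gamma_i>\alpha_i$, then $\beta\geq\alpha+e_j$ and $\gamma\geq\alpha+e_i+u$, so the first term is an upper bound.

Otherwise $\gamma_i=\alpha_i<\beta_i$. Then \eqref{eq_exchange} gives $h$ with $\gamma_h>\beta_h\geq\alpha_h$ such that the left side is at most $q^{\nu(\beta')+\nu(\gamma')}$, where
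\[
\beta'=\beta-e_i+e_h\ \geq\ \alpha+e_j+e_h\qquad\text{and}\qquad\gamma'=\gamma-e_h+e_i\ \geq\ \alpha+e_i\ .
\]
If $u=e_h$, the second term is therefore an upper bound. If $u\neq e_h$, then even $\gamma'\geq\alpha+e_i+u$, and the first term is an upper bound.
\end{proof}

\begin{proposition}\label{prop_squares}
For all $\alpha\in\Z_{\geq0}^E$ and $(x_i)\in\R^E$ we have
\begin{equation}\label{W2}\tag{W2}
w(\alpha)\sum_{i,j\in E}w(\alpha+e_i+e_j)\,x_ix_j\ \leq\ \Big(\sum_{i\in E}w(\alpha+e_i)\,x_i\Big)^2\ .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{W1}, only indices in $L=\{i\mid w(\alpha+e_i)>0\}$ contribute. For $i,j\in L$ put
\[
z_i=w(\alpha+e_i)\,x_i\qquad\text{and}\qquad d(i,j)=\frac{w(\alpha)\,w(\alpha+e_i+e_j)}{w(\alpha+e_i)\,w(\alpha+e_j)}\ .
\]
Lemma~\ref{lem_exchange} with $u=0$ gives $0\leq d(i,j)\leq1$, and with $u=e_l$ for $l\in L$ it gives
\[
d(i,j)\ \leq\ \max\{d(i,l),d(l,j)\}\ .
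\]
So for each $\tau\in[0,1]$ the relation $d(i,j)\leq\tau$ is symmetric and transitive. In other words, it is an equivalence relation on a subset of $L$; let $\mathcal{C}_\tau$ be its set of classes. Since $1-d(i,j)$ is the length of the set of $\tau\in[0,1]$ with $d(i,j)\leq\tau$, the right side of \eqref{W2} minus the left side equals
\begin{equation}\label{eq_sos}
\sum_{i,j\in L}\big(1-d(i,j)\big)z_iz_j\ =\ \int_0^1\sum_{C\in\mathcal{C}_\tau}\Big(\sum_{i\in C}z_i\Big)^2\,\mathrm{d}\tau\ \geq\ 0\ .
\end{equation}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Good polynomials -- sums and products}\label{sec_good}

In this section $w\colon\Z_{\geq0}^E\to\R_{\geq0}$ is any function satisfying \eqref{W1} and \eqref{W2}. Define a linear functional on the polynomial ring $\R[t_i\mid i\in E]$ by
\[
\br{t^\alpha}:=w(\alpha)\ .
\]
An \textbf{affine form} is a polynomial of degree at most one. We write $f\succeq0$ if all coefficients of $f$ are non-negative. In that case $\br{f}\geq0$, and \eqref{W1} shows that
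\begin{equation}\label{eq_vanish}
\br{f}=0\quad\Longrightarrow\quad\br{fg}=0\ \text{ for every polynomial }g\ .
\end{equation}

\begin{definition}
A polynomial $f\succeq0$ is \textbf{good} if every affine form $x$ satisfies
\begin{equation}\label{eq_good}
\br{f}\br{fx^2}\ \leq\ \br{fx}^2\ .
\end{equation}
\end{definition}

Adding a constant $c$ to $x$ adds $2c\br{f}\br{fx}+c^2\br{f}^2$ to both sides of \eqref{eq_good}. When checking \eqref{eq_good} we may thus choose the constant term of $x$ freely. Choosing it to be zero, we see that \eqref{W2} says precisely that all monomials are good. Non-negative multiples of good polynomials are clearly good.

\begin{lemma}\label{lem_add}
Let $f\succeq0$, and let $a,b\succeq0$ be affine forms with $a(0)>0$. If $fa$ and $fb$ are good, then so is $f(a+b)$.
\end{lemma}

\begin{proof}
If $\br{fb}=0$, then by \eqref{eq_vanish} the inequality for $f(a+b)$ is the same as the one for $fa$. So let $\br{fb}>0$. Then $\br{fab}\geq a(0)\br{fb}>0$, and hence also $\br{fa}>0$ by \eqref{eq_vanish}.

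Let $x$ be an affine form. Since $\br{fab}>0$, we can choose the constant term of $x$ so that $\br{fabx}=0$, and then find $\lambda\in\R$ with $\br{fa(x-\lambda b)}=0$. As $fa$ is good and $\br{fa}>0$, we obtain
\[
0\ \geq\ \br{fa(x-\lambda b)^2}\ =\ \br{fax^2}+\lambda^2\br{fab^2}\ \geq\ \br{fax^2}\ .
\]
Interchanging $a$ and $b$ gives $\br{fbx^2}\leq0$ for the same $x$. So $\br{f(a+b)x^2}\leq0$, which implies \eqref{eq_good} for $f(a+b)$.
\end{proof}

\begin{proposition}\label{prop_products}
For all $\alpha\in\Z_{\geq0}^E$ and all affine forms $a_1,\ldots,a_m\succeq0$, the product $t^\alpha a_1\cdots a_m$ is good.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being \eqref{W2}. Write $f=t^\alpha a_1\cdots a_{m-1}$ and $a_m=c_0+\sum_ic_it_i$. By continuity we may assume $c_0>0$. The induction hypothesis shows that $fc_0$ and all $fc_it_i$ are good. Starting from $c_0$, add the terms $c_it_i$ one at a time. By Lemma~\ref{lem_add}, the product of $f$ with each partial sum is good.
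\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Good polynomials and log-concavity}\label{sec_proofs}

By Section~\ref{sec_local}, Proposition~\ref{prop_products} applies to $w=q^{\widetilde{\nu}}$ for every $M$-convex function $\nu$.

\begin{proof}[Proof of Theorems~\ref{thm_A} and \ref{thm_B}]
Let $\sigma=\sum_{i\in E}t_i$. The multinomial theorem gives $\br{\sigma^k}=k!\,I_k(\sfP)$. By Proposition~\ref{prop_products} the polynomial $\sigma^{k-1}$ is good, and \eqref{eq_good} with $x=\sigma$ reads
\[
(k-1)!\,I_{k-1}(\sfP)\cdot(k+1)!\,I_{k+1}(\sfP)\ \leq\ \big(k!\,I_k(\sfP)\big)^2\ .
\]
Dividing by $(k!)^2$ proves Theorem~\ref{thm_B}, and with it Theorem~\ref{thm_A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_C}]
The axiom \eqref{eq_matroid} is preserved when every set is replaced by its complement. For $\widehat{\sfA}$ this interchanges rows and columns, so we may assume $m:=|E|\leq|F|$. The asserted inequality is equivalent to
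\[
R_k^2\ \geq\ \frac{k+1}{k}\cdot\frac{N-k+1}{N-k}\cdot R_{k+1}R_{k-1}\ .
\]
It is trivial if $R_{k+1}=0$, and it becomes weaker as $N$ grows. So let $R_{k+1}>0$, which forces $k<m$, and let $N=m$.

Take the functional of $\widehat{\sfA}$, and put $x=\sum_{i\in E}t_i$ and $y=\sum_{j\in F}t_j$. For $0\leq n\leq m$ we have
\[
c_n:=\br{x^{m-n}y^n}=(m-n)!\,n!\,R_n=m!\,R_n\Big/\binom{m}{n}\ .
\]
The polynomial $f=x^{m-k-1}y^{k-1}$ is good by Proposition~\ref{prop_products}. Since $\br{fy^2}=c_{k+1}>0$, both $\br{f}$ and $\br{fy}$ are positive by \eqref{eq_vanish}. Choose $\lambda\in\R$ with $\br{f(x-\lambda y)}=0$. Then
\[
c_{k-1}-2\lambda c_k+\lambda^2c_{k+1}\ =\ \br{f(x-\lambda y)^2}\ \leq\ 0\ .
\]
A quadratic with positive leading coefficient that takes a non-positive value has non-negative discriminant. Hence $c_k^2\geq c_{k+1}c_{k-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

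\section{Ultra log-concavity: a refinement}\label{sec_ultra}

For valuated matroids the sum of squares \eqref{eq_sos} has a positive lower bound to spare. We use it to enlarge the weights of the sets of size $k+1$, as Chan and Pak \cite{CP} do for ordinary matroids.

\begin{proof}[Proof of Theorem~\ref{thm_D}]
A contraction by an independent set $S$ of size $k-1$ has $N-k+1$ elements and rank $r-k+1\geq2$. This gives $2\leq p\leq N-k+1$.

Let $w=q^{\widetilde{\nu}}$, let $\alpha$ be the indicator vector of such a set $S$, and return to the proof of Proposition~\ref{prop_squares}. Now $L$ is the set of non-loops of the contraction by $S$, and $d(i,j)=0$ whenever $i$ and $j$ are equal or parallel there. So each $\mathcal{C}_\tau$ is a partition of all of $L$ into unions of parallel classes, and has at most $p$ members. By the Cauchy--Schwarz inequality, the integrand in \eqref{eq_sos} is at least $\frac1p\big(\sum_{i\in L}z_i\big)^2$. Therefore
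\begin{equation}\label{eq_slack}
\frac{p}{p-1}\cdot w(\alpha)\sum_{i,j\in E}w(\alpha+e_i+e_j)\,x_ix_j\ \leq\ \Big(\sum_{i\in E}w(\alpha+e_i)\,x_i\Big)^2\ .
\end{equation}
All other $\alpha\in\Delta_E^{k-1}$ have $w(\alpha)=0$, so \eqref{eq_slack} holds for them too. Define
\[
w'(\alpha)=\begin{cases}
w(\alpha)&\text{if }|\alpha|\leq k\ ,\\[2pt]
\frac{p}{p-1}\,w(\alpha)&\text{if }|\alpha|=k+1\ ,\\[2pt]
0&\text{if }|\alpha|>k+1\ .
\end{cases}
\]
Then $w'$ satisfies \eqref{W1}. It also satisfies \eqref{W2}: for $|\alpha|<k-1$ nothing has changed, for $|\alpha|=k-1$ this is \eqref{eq_slack}, and for $|\alpha|\geq k$ the left side vanishes. By Proposition~\ref{prop_products}, the polynomial $\sigma^{k-1}$ is good for $w'$, where again $\sigma=\sum_it_i$. Taking $x=\sigma$ in \eqref{eq_good} gives
\[
(k-1)!\,I_{k-1}(\sfM)\cdot\frac{p}{p-1}\,(k+1)!\,I_{k+1}(\sfM)\ \leq\ \big(k!\,I_k(\sfM)\big)^2\ ,
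\]
as claimed. The last assertion follows because $\frac{p}{p-1}\geq\frac{N-k+1}{N-k}$ and $I_k(\sfM)=0$ for $k>r$.
\end{proof}

\begin{remark}
For any ultrametric $d\leq1$ on $n$ points, \eqref{eq_sos} and the Cauchy--Schwarz inequality give $\sum_{i,j}d(i,j)z_iz_j\leq\big(1-\frac1n\big)\big(\sum_iz_i\big)^2$. This is the inequality for ultrametric trees \cite[Theorem 1.8]{ACDEHW} on which the proof in that article rests.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{ACD$^+$26}

\bibitem[ACD$^+$26]{ACDEHW}
F.~Ardila-Mantilla, S.~Cristancho, G.~Denham, C.~Eur, J.~Huh, and B.~Wang, \emph{Tree metrics and log-concavity for matroids}, arXiv:2601.02547 (2026).

\bibitem[AHK18]{AHK}
K.~Adiprasito, J.~Huh, and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018), 381--452.

\bibitem[ALOV24]{ALOV}
N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant, \emph{Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids}, Proc. Amer. Math. Soc. \textbf{152} (2024), 1969--1981. Numbering as in arXiv:1811.01600.

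\bibitem[BH20]{BH}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem[CP21]{CP}
S.~H. Chan and I.~Pak, \emph{Log-concave poset inequalities}, arXiv:2110.10740 (2021).

\bibitem[DW92]{DW}
A.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93} (1992), 214--250.

\bibitem[GRSU24]{GRSU}
J.~Giansiracusa, F.~Rinc\'on, V.~Schleis, and M.~Ulirsch, \emph{Log-concavity for independent sets of valuated matroids}, arXiv:2407.05808 (2024).

\bibitem[HSW22]{HSW}
J.~Huh, B.~Schr\"oter, and B.~Wang, \emph{Correlation bounds for fields and matroids}, J. Eur. Math. Soc. \textbf{24} (2022), 1335--1351.

\bibitem[Mur95]{Mur95}
K.~Murota, \emph{Finding optimal minors of valuated bimatroids}, Appl. Math. Lett. \textbf{8} (1995), 37--41.

\bibitem[Mur96]{Mur96}
K.~Murota, \emph{Convexity and Steinitz's exchange property}, Adv. Math. \textbf{124} (1996), 272--311.

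\bibitem[Mur97]{Mur97}
K.~Murota, \emph{Matroid valuation on independent sets}, J. Combin. Theory Ser. B \textbf{69} (1997), 59--78.

\bibitem[NV94]{NV}
R.~Nabben and R.~S. Varga, \emph{A linear algebra proof that the inverse of a strictly ultrametric matrix is a strictly diagonally dominant Stieltjes matrix}, SIAM J. Matrix Anal. Appl. \textbf{15} (1994), 107--113.

\bibitem[RGP02]{RGP}
H.~Reijnierse, A.~van Gellekom, and J.~Potters, \emph{Verifying gross substitutability}, Econom. Theory \textbf{20} (2002), 767--776.

\bibitem[RU24]{RU}
F.~R\"ohrle and M.~Ulirsch, \emph{Logarithmic concavity of bimatroids}, arXiv:2402.15317 (2024).

\end{thebibliography}

\end{document}
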